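\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\xh}{\widehat x}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\CP}{C_{\mathbf P}}
\newcommand{\CK}{C_{\mathbf{KP}}}
\newcommand{\A}{\mathsf A}
\newcommand{\B}{\mathsf B}
\newcommand{\N}{\mathcal N}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Stability of the weighted Einstein constraints\\ on cones of arbitrary aperture}
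\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the weighted Hamiltonian and momentum operators that arise when solutions of the Einstein constraints are glued across a cone by the variational method. Le~Floch and LeFloch reduced the harmonic decay of such solutions to six stability conditions. For a projection exponent $p$ close to $n-2$, they verified these conditions on small angular domains, and on the whole sphere in dimension $n\le17$. We remove the restrictions on the domain and on the dimension. The three Hamiltonian conditions hold as soon as the product of $n-2-p$ and the weighted Poincar\'e constant is below a dimensional constant, and this criterion is optimal up to the value of the constant. Hence \emph{every} localization function satisfies all six conditions for $p$ close to $n-2$. We then characterize harmonic asymptotics by a spectral condition. We verify it on small domains for the whole range of $p$ considered by Le~Floch and LeFloch, and we find its exact range of validity on the whole sphere. Finally, the dependence of $p$ on the localization function cannot be removed: for every $p$ in that range and every domain, there is a localization function for which harmonic decay fails for the linearized equation.
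\end{abstract}

\section{Introduction}

\subsection{Main objective}

Carlotto and Schoen~\cite{CS} glued asymptotically Euclidean solutions of the Einstein constraints across a cone. The correction is selected by a variational problem that depends on an angular weight $\lambda$ and on an exponent $p<n-2$, and the method gives the decay $r^{-p}$. Le~Floch and LeFloch~\cite{LL1} showed that the correction has an expansion at the harmonic rate $r^{2-n}$ if two model operators each satisfy three conditions, called \emph{harmonic, radial, and shell stability}.

The main theorem of their paper~\cite[Theorem~2.4]{LL2} gives sufficient conditions for these properties. Five of the six hold for any fixed $\lambda$ when $p$ is close to $n-2$. The sixth, Hamiltonian shell stability, is obtained only if the diameter of the angular domain and two Poincar\'e constants are all small. This excludes, for instance, the region between two coaxial cones of unit aperture. The case $\lambda\equiv1$ is treated separately in~\cite{LL1}, for $n\le17$.

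We show that shell stability requires no such smallness. We also examine the natural stronger statement, namely harmonic decay for all $\lambda$ and all $p$, and prove that it is false.

\subsection{Spherical localization framework}

Fix $n\ge3$, set $m=n-1$, and fix an integer $P\ge2$. A \emph{localization function} is a function $\lambda\ge0$ on $\Sph^m$ such that $\Lambda=\{\lambda>0\}$ is connected with smooth, possibly empty, boundary, $\lambda$ is smooth on $\overline\Lambda$, and $\nabla\lambda\ne0$ on $\partial\Lambda$. We write $x=r\xh$ and $\Omega_R=\{r>R,\ \xh\in\Lambda\}$. We denote by $\la f\ra$ the mean of $f$ for the measure $\lambda^{2P}d\xh$.

For $p\in(0,n-2)$ put $a=2(n-2-p)$ and $\omega_p=\lambda^Pr^{n/2-p}$. Up to sign, the adjoints of the linearized constraints at the Euclidean data are
\[
Du=\partial^2u-(\tr\partial^2u)\,\delta\quad(\text{order }k=2),\qquad DZ=\Sym\partial Z\quad(\text{order }k=1).
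\]
The \emph{localized Hamiltonian operator} is $\mathscr H=\omega_p^{-2}D^*\omega_p^2D$, acting on functions. The \emph{localized momentum operator} is $\omega_{p+1}^{-2}D^*\omega_{p+1}^2D$, acting on vector fields. Up to a constant factor, both have the weak form
\begin{equation}\label{weak}
\mathfrak a(u,v)=\int_0^\infty r^{a+2k}\la Du\cdot Dv\ra\,\frac{dr}r .
\end{equation}

\subsection{Outline of the main results}

\begin{itemize}
\item In Section~\ref{s2} we give the definitions and state three theorems.
\item In Section~\ref{s3} we prove that a single inequality $a\CP\le\delta_n$, where $\CP$ is the weighted Poincar\'e constant, implies all three Hamiltonian conditions (Theorem~\ref{T1}). The main step is a new choice of radial integration functional, which makes the dissipation a sum of squares in the limit $a=0$.
\item In Section~\ref{s4} we locate the indicial roots of both operators (Theorem~\ref{T2}).
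\item In Section~\ref{s5} we show that this spectral information is equivalent to harmonic asymptotics for the model operators, and we apply it to the nonlinear constraints.
\item In Section~\ref{s6} we construct the counterexample (Theorem~\ref{T3}).
\end{itemize}

Several points remain open. We do not find the best constants. For the momentum operator we enlarge the range of validity of the asymptotic expansion, not that of the three conditions of~\cite{LL2}, and we do not know whether a smallness condition is needed for the expansion. Our counterexample concerns the linear Hamiltonian equation.

\subsection{Earlier work}

The variational method goes back to Corvino~\cite{Co}, Corvino and Schoen~\cite{CoS}, and Chru\'sciel and Delay~\cite{CD}. Localized data with harmonic decay have also been constructed by different methods, by Aretakis, Czimek, and Rodnianski~\cite{ACR} and by Mao and Tao~\cite{MT}. Our subject is the behavior of the variational solution, on which the theory of~\cite{LL1,LL2} and its recent application~\cite{LL3} are built.

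Section~\ref{s3} uses the shell functional of~\cite{LL1,LL2} and adapts two arguments of~\cite{LL2}, as indicated there. The use of the Mellin transform on cones is due to Kondrat'ev~\cite{Ko}. Strips free of indicial roots for unweighted elliptic problems were studied by Kozlov and Maz'ya~\cite{KM1,KM2}. Section~\ref{s6} uses high-contrast coefficients to imitate a mechanical linkage, an idea familiar from homogenization~\cite{CES}.

\subsection{Notation}

The symbols $\mathring g,\nabla,\Delta$ refer to the round sphere, $\partial$ is the Euclidean derivative, and $\vt=r\partial_r$. A superscript $\circ$ denotes the traceless part. We set $\|f\|^2=\la|f|^2\ra$ and $\widetilde f=f-\la f\ra$, and we write $H^k$ for the corresponding weighted Sobolev spaces on $\Lambda$. The constant $\CP$ is the best one in $\|\widetilde f\|\le\CP\|\nabla f\|$. Since $2P>3$, Hardy's inequality gives $\|\lambda^{-k}f\|\lesssim\|f\|_{H^k}$ for $k=1,2$. Hence $C_c^\infty(\Lambda)$ is dense in $H^k$, and $H^k\subset H^{k-1}$ is compact.

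The structure constants are
\[
b=2+(m-2)(m-1-a),\quad e=1+(m-1)(m-1-a),\quad c=ae,\quad K=\frac{m^2-m+1}m,\quad\kappa=\frac mK .
\]
They satisfy $e+(m-1)a=(m-1)^2+1$ and
\begin{equation}\label{const}
\frac{(m-1)^2}K+\kappa=m,\qquad \frac{e\,((m-1)^2+1)}K+\kappa(1+a)=mb .
\end{equation}
The range considered in~\cite{LL2} is $p>p_n^\flat:=\frac{(n-1)(n-3)}{2(n-2)}$. It is equivalent to $e>0$ and implies $b>0$. Finally,
\[
E(f,h)=\la\nabla^2f\cdot\nabla^2h+(m-1)\Delta f\,\Delta h+2(1+a)\nabla f\cdot\nabla h\ra,
\]
so that $E(f,f)=\|(\nabla^2f)^\circ\|^2+K\|\Delta f\|^2+2(1+a)\|\nabla f\|^2$.

\section{Definitions and main stability statements}\label{s2}

\subsection{Harmonic, radial, and shell stability}

We recall the Hamiltonian conditions from~\cite[Sections~2 and~6]{LL2}, for $p\in(p_n^\flat,n-2)$.

\emph{Harmonic stability} means that $E(\nu,\nu)-c\la\nu\Delta\nu\ra\gtrsim\|\nu\|_{H^2}^2$ whenever $\la\nu\ra=0$. There is then a unique \emph{silhouette} $\nu$ with
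\begin{equation}\label{sil}
\la\nu\ra=1,\qquad E(\nu,\mu)=c\la\nu\Delta\mu\ra\quad\text{for all }\mu\in H^2 .
\end{equation}
(The normalization in~\cite{LL2} is different; the conditions below do not depend on it.) \emph{Radial stability} means that, in addition, $b_0b_1>0$, where
\[
b_1=mc-(m-1)^2\la\Delta\nu\ra,\qquad b_0=mbc-e\,((m-1)^2+1)\la\Delta\nu\ra .
\]

The shell condition concerns functions $u$ on $\Omega_R$, at each fixed radius. Set $z=(\vt+a)u$. Given parameters $\varpi_1,\varpi_2$, put $v=\varpi_1u-\vt z$ and
\[
F(f,h)=E(f,h)+2\varpi_1\la\nabla f\cdot\nabla h\ra-(c+(m-1)\varpi_1)\la f\Delta h+h\Delta f\ra+\varpi_2\la fh\ra .
\]
The shell functional, the bare dissipation, and the dissipation functionals are
\begin{gather*}
\Phi=\tfrac12\|v\|^2+\tfrac1{2m}F(u,u),\qquad
\mathrm X=(\vt+a)(\vt+2a)\Phi+\tfrac1m\la v\,r^4\mathscr Hu\ra,\\
\Psi_\beta=\mathrm X-(\vt+\beta)\Upsilon,\qquad\beta\in\{a,2a\},
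\end{gather*}
where $\Upsilon$ is an auxiliary quadratic \emph{radial integration functional}. The fluctuation operator is
\begin{equation}\label{fluc}
\mathcal K=\big\la m\widetilde\nu\,(\vt(\vt+a)-b)\widetilde z-2\nabla z\cdot\nabla\nu+(m-1)(\widetilde\nu\Delta z+\widetilde z\Delta\nu)+e(\widetilde u\Delta\nu-\widetilde\nu\Delta u)\big\ra .
\end{equation}
Let $\beta_-<0<a<\beta_+$ be the roots of $b_1\beta(\beta-a)=b_0$. The radial Hardy constant $c_{\rm rad}$ is given explicitly in~\cite[Appendix~A]{LL2}. We only need the following consequence of that formula, in which every factor of every denominator is at least $|\beta_-|$:
\begin{equation}\label{crad}
c_{\rm rad}\le\frac{26}{\beta_-^2}\max_\pm\Big(\frac{(m-1)\beta_\pm+e}{b_1(\beta_+-\beta_-)}\Big)^2 .
\end{equation}
Set $\tn u^2=\|\vt^2u\|^2+\|\vt u\|_{H^1}^2+\|u\|_{H^2}^2$.

\begin{definition}[{\cite[Definition~6.3]{LL2}}]
Assume harmonic and radial stability. \emph{Shell stability} holds if, for some choice of $\varpi_1,\varpi_2,\Upsilon$ and $\gamma>0$, and for both $\beta\in\{a,2a\}$,
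\begin{gather}
0\le\Phi\lesssim\tn u^2,\qquad|\Psi_\beta|\lesssim\tn{\vt u}^2+\tn u^2,\label{cont}\\
\Psi_\beta+\gamma\big(\la u\ra^2-c_{\rm rad}\mathcal K^2\big)\gtrsim\tn{\vt u}^2+\tn u^2.\label{coer}
\end{gather}
\end{definition}

In~\cite[Section~8.1]{LL2}, $\Upsilon$ ranges over a family that includes an arbitrary quadratic form in the derivatives of $u$ of order at most two. The choice is then narrowed, for convenience, by asking that $\Upsilon$ vanish when $z\equiv0$. This is not one of the conditions~\eqref{cont}--\eqref{coer}. We use the same family, without this additional requirement.

\subsection{Spectral stability}

Consider either operator, with $p\in(0,n-2)$. For $\beta\in\mathbb C$ and $\xi\in H^k$, complex-valued, set $D_\beta\xi=r^{\beta+k}D(r^{-\beta}\xi)$. Vector fields are represented by their Cartesian components. The \emph{indicial pencil} is the family of bilinear forms
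\[
\A_\beta(\xi,\eta)=\la D_\beta\xi\cdot D_{a-\beta}\eta\ra=\A_{a-\beta}(\eta,\xi),
\]
viewed as operators $H^k\to(H^k)^*$. A \emph{root} is a value of $\beta$ at which $\A_\beta$ is not invertible. The field $r^{-\beta}\xi$ solves the homogeneous equation exactly when $\A_\beta\xi=0$. Constants give the root $0$, so $a$ is a root too. The exponent $a$ corresponds to harmonic decay of the metric.

\begin{definition}
The operator is \emph{spectrally stable} if $0$ and $a$ are the only roots in the strip $0\le\Re\beta\le a$, they are simple poles of $\A_\beta^{-1}$, and $\ker\A_a$ has dimension $1$ (Hamiltonian) or $n$ (momentum).
\end{definition}

By Proposition~\ref{decay} below, this is necessary and sufficient for the harmonic expansion that the three conditions were designed to produce. For the momentum operator, let $\CK$ be the best constant in the Korn--Poincar\'e inequality
\begin{equation}\label{KP}
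\min_{w\in\RR^n}\|\xh\cdot(\xi-w)\|\le\CK\|D_0\xi\|,\qquad\xi\in H^1 .
\end{equation}
Unlike the inequality of~\cite[Proposition~4.3]{LL2}, which implies it, \eqref{KP} involves only the radial component of $\xi$ on the left.

\subsection{Main results of this paper}

\begin{theorem}[Hamiltonian stability under one Poincar\'e inequality]\label{T1}
There are constants $\delta_n,C_n>0$, depending only on $n$, with the following properties.
\begin{enumerate}
\item If $p\in(p_n^\flat,n-2)$ and $a\CP\le\delta_n$, then Hamiltonian harmonic, radial, and shell stability hold.
\item For every $p\in[\frac{n-2}2,n-2)$, there is a localization function with $a\CP\le C_n$ for which harmonic stability fails.
\end{enumerate}
\end{theorem}

Since $a<2(n-2)$, item~1 contains both Hamiltonian statements of~\cite[Theorem~2.4]{LL2}, up to the values of the dimensional constants. That theorem also gives the three momentum conditions for any fixed $\lambda$ and $p$ close to $n-2$. We deduce the following.

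\begin{corollary}[Arbitrary cones]
In every dimension $n\ge3$, every localization function satisfies all six stability conditions when $p$ is sufficiently close to $n-2$.
\end{corollary}

\begin{theorem}[Spectral stability]\label{T2}
Let $p\in(0,n-2)$.
\begin{enumerate}
\item The Hamiltonian operator is spectrally stable if
\[
b>0,\qquad\CP^{-2}>\frac{c^2}{8K(1+a)},\qquad\CP^{-2}\ge\frac{ma^2-\kappa(1+a)}2 .
\]
\item The constant $\CK$ is finite, and the momentum operator is spectrally stable if $2m^3a^2\CK^2\le1$.
\item Let $\breve\lambda$ be a smooth defining function of a connected smooth domain $\breve\Lambda\Subset B_1(0)\subset\RR^m$, and set $\lambda_\alpha(\xh)=\breve\lambda(\xh_1/\alpha,\dots,\xh_m/\alpha)$ on the upper hemisphere. Then $\CP+\CK\lesssim\alpha$ as $\alpha\to0$. Hence, for small $\alpha$, both operators are spectrally stable for \emph{all} $p\in(p_n^\flat,n-2)$.
\item Let $\lambda\equiv1$. The momentum operator is spectrally stable for all $p$. The Hamiltonian operator is spectrally stable if and only if $b>0$, that is, $n=3$ or $p>\frac{n-2}2-\frac1{n-3}$.
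\end{enumerate}
\end{theorem}

For comparison, the range of $p$ obtained for the momentum operator in~\cite{LL2} shrinks to the point $n-2$ as $\alpha\to0$.

When $n=3$ and $p\ge1/2$, item~1 applies whenever $\CP\le3$. This covers the region between any two coaxial cones if $\lambda$ is a log-concave function of the colatitude $\theta$. Indeed $\CP\le1$ in that case. For axisymmetric functions this follows from the Brascamp--Lieb inequality~\cite{BL} and $-(\log\sin\theta)''\ge1$, and for the other Fourier modes it is immediate.

\begin{theorem}[Failure of harmonic decay]\label{T3}
Let $n\ge3$ and $p\in(0,n-2)$, with $p\ne p_n^\flat$. Given a localization function $\lambda_0$ and an open ball $B$ in its domain, there is $\varphi\in C_c^\infty(B)$ such that the Hamiltonian pencil of $\lambda=\lambda_0\exp\varphi$ has a root with $a/2<\Re\beta<a$.
\end{theorem}

The corresponding solution $u=r^{-\beta}\nu$ of $\mathscr Hu=0$ has finite energy on $\Omega_R$. The metric correction $\omega_p^2Du$ is homogeneous of degree $2-n+(a-\beta)$, so it decays more slowly than $r^{2-n}$. Thus, for a fixed $p$, no condition on the domain alone guarantees harmonic decay.

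\subsection{Explicit form of the Hamiltonian pencil}

Throughout, we write
\[
\beta'=a-\beta,\quad s=\beta\beta',\quad Q=(1+\beta)(1+\beta')=1+a+s,
\]
and $V=(e\beta+(m-1)s)/K$, $V'=(e\beta'+(m-1)s)/K$. The radial, mixed, and tangential components of $r^{\beta+2}\partial^2(r^{-\beta}\nu)$ are
\begin{equation}\label{hess}
\beta(\beta+1)\nu,\qquad-(\beta+1)\nabla\nu,\qquad\nabla^2\nu-\beta\nu\mathring g .
\end{equation}
Since $|Du|^2=|\partial^2u|^2+(m-1)(\tr\partial^2u)^2$, we find
\begin{equation}\label{Aexp}
\A_\beta(\nu,\mu)=E(\nu,\mu)+2s\la\nabla\nu\cdot\nabla\mu\ra-KV\la\nu\Delta\mu\ra-KV'\la\mu\Delta\nu\ra+ms(s+b)\la\nu\mu\ra .
\end{equation}
By~\eqref{const}, $KVV'+\kappa sQ=ms(s+b)$. Hence
\begin{equation}\label{Asq}
\A_\beta(\nu,\mu)=\big\la(\nabla^2\nu)^\circ\cdot(\nabla^2\mu)^\circ+2Q\nabla\nu\cdot\nabla\mu+K(\Delta\nu-V\nu)(\Delta\mu-V'\mu)+\kappa sQ\,\nu\mu\big\ra .
\end{equation}

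\section{Shell stability for the localized Hamiltonian operator}\label{s3}

In this section $p\in(p_n^\flat,n-2)$, and constants depend only on $n$ unless stated otherwise. We set $z'=\vt z$, $z''=\vt^2z$, and
\[
\N^2=\tn z^2+\|\nabla u\|^2+\|\nabla^2u\|^2,\qquad\text{so that}\quad\N^2+\|u\|^2\simeq\tn{\vt u}^2+\tn u^2 .
\]

\subsection{Semi-coercivity of the dissipation}

\begin{proposition}[Dissipation with a loss of order $a^2$]\label{diss}
There are $c_1,C_1>0$ such that, for each $p$, one can choose $\varpi_1,\varpi_2,\Upsilon$ for which~\eqref{cont} holds and
\[
\Psi_\beta\ge c_1\N^2-C_1a^2\|u\|^2,\qquad\beta\in\{a,2a\}.
\]
\end{proposition}

The estimate of~\cite[Proposition~6.4]{LL2} has the loss $C_1\|u\|^2$. The factor $a^2$ is what allows us to treat arbitrary domains.

\begin{proof}
\step{1. The bare dissipation.}
Replacing $\beta$ by $-\vt$ in~\eqref{Aexp} gives
\begin{align*}
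\la v\,r^4\mathscr Hu\ra={}&E(u,v)-2\la\nabla z'\cdot\nabla v\ra+\la(ez-cu+(m-1)z')\Delta v\ra\\
&+\la v\,\Delta((m-1)z'-ez)\ra+m\la v\,(\vt(\vt+a)-b)z'\ra .
\end{align*}
Moreover, $\frac12(\vt+a)(\vt+2a)F(u,u)=F(z,z)+F(u,z')$, and the same rule applies to $\|v\|^2$. Inserting $v=\varpi_1u-z'$ and setting $\varpi=\varpi_2+m\varpi_1(\varpi_1-b)$, we obtain
\begin{equation}\label{X}
\begin{aligned}
m\mathrm X={}&\varpi_1\big(E(u,u)-c\la u\Delta u\ra\big)+F(z,z)+m\|\varpi_1z-az'-z''\|^2+2\|\nabla z'\|^2\\
&-m(\varpi_1-b)\|z'\|^2-2(m-1)\la z'\Delta z'\ra+e\la z'\Delta z-z\Delta z'\ra\\
&+e\varpi_1\la z\Delta u-u\Delta z\ra-c\la z'\Delta u\ra+\varpi\la uz'\ra .
\end{aligned}
\end{equation}
Define
\[
m\Upsilon_0=-\la(2(m-1)z'+ez)\Delta z\ra-2m\varpi_1\la zz'\ra .
\]
The terms containing $\Delta z'$ cancel in $\mathrm X-(\vt+\beta)\Upsilon_0$. Also, $\Phi\ge0$ once $\varpi_2$ is large in terms of $\varpi_1$. Hence~\eqref{cont} holds for both choices of $\Upsilon$ made below.

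\step{2. Small values of $a$.}
Take $\varpi_1=1$, fix $\varpi_2$ so that $\Phi\ge0$, and set
\[
m\Upsilon=m\Upsilon_0-\la(2(m-1)z+eu)\Delta u\ra+\varpi\la uz\ra-\frac{(m-1)e}K\big(\|z\|^2+\|z'\|^2\big).
\]
We express $\Psi_\beta$ through $u,z,z',z''$, using $\vt u=z-au$. No term $\|u\|^2$ appears. Thus $\Psi_\beta$ is a sum of products of a quantity bounded by $\N$ and one bounded by $\N+\|u\|$, with coefficients polynomial in $(a,\beta)$. At $a=\beta=0$, formula~\eqref{X} gives
\begin{align*}
m\Psi_0={}&E(u,u)+E(z,z)+2\|\nabla z\|^2+2\|\nabla z'\|^2+mb\|z\|^2+m(1+b)\|z'\|^2+m\|z''\|^2\\
&+2\la(ez+(m-1)z')\Delta u+(ez'+(m-1)z'')\Delta z\ra+\frac{2(m-1)e}K\la zz'+z'z''\ra .
\end{align*}
By~\eqref{const}, this equals $\mathcal P[u]+\mathcal P[z]$, where $z=\vt u$ and
\[
\mathcal P[f]=\|(\nabla^2f)^\circ\|^2+K\Big\|\Delta f+\frac{e\vt f+(m-1)\vt^2f}K\Big\|^2+2\|\nabla f\|^2+2\|\nabla\vt f\|^2+\kappa\|\vt f\|^2+\kappa\|\vt^2f\|^2 .
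\]
This sum of squares controls $\N^2$. Therefore $\Psi_\beta\ge c_2\N^2-Ca\N(\N+\|u\|)$ with $c_2>0$, which proves the claim for $a\le a_1(n)$.

\step{3. Values $a\ge a_1$.}
Here we follow~\cite[Section~8]{LL2}. Take $\Upsilon=\Upsilon_0$ and $\varpi_1,\varpi_2\ge1$. Then
\begin{align*}
m\Psi_\beta={}&\big[E(z,z)+2(m-1)\la z''\Delta z\ra+m\|z''\|^2+2\|\nabla z'\|^2\big]\\
&+\varpi_1\big(E(u,u)+2\|\nabla z\|^2+m\|z'\|^2\big)+\varpi_2\|z\|^2+\mathcal R,
\end{align*}
where $|\mathcal R|\le\big(C\|z'\|+C(\varpi_1)\|z\|+C(\varpi_1,\varpi_2)\|u\|\big)\N$. The bracket controls $\nabla^2z$, $\nabla z'$, and $z''$, since $mK>(m-1)^2$. The terms other than $\mathcal R$ are thus bounded below by $c_3\N^2+(\varpi_1-1)\|z'\|^2+(\varpi_2-1)\|z\|^2$, with $c_3>0$ independent of $\varpi_1,\varpi_2$. Choosing $\varpi_1$ large and then $\varpi_2$ large gives $m\Psi_\beta\ge\frac12c_3\N^2-C\|u\|^2$. This suffices, as $a\ge a_1$.
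\end{proof}

\subsection{Estimates for the silhouette}

\begin{proposition}[Control of the fluctuation term]\label{silh}
If $c\,\CP$ is sufficiently small, then harmonic and radial stability hold, and $c_{\rm rad}\mathcal K^2\lesssim\CP^2\N^2$.
\end{proposition}

\begin{proof}
\step{1. Harmonic and radial stability.}
Let $\eps=c\,\CP\le1/2$. If $\la\phi\ra=0$, then $c|\la\phi\Delta\phi\ra|\le\eps\|\nabla\phi\|\|\Delta\phi\|\le\eps E(\phi,\phi)$, which gives harmonic stability. Testing~\eqref{sil} with $\widetilde\nu$ yields $(1-\eps)E(\nu,\nu)\le c\la\Delta\nu\ra$. Since $E(\nu,\nu)\ge K\la\Delta\nu\ra^2$, we get
\begin{equation}\label{sil1}
0\le\la\Delta\nu\ra\le\frac c{K(1-\eps)},\qquad\|\nabla^2\nu\|+\|\nabla\nu\|\lesssim c,\qquad\|\widetilde\nu\|\lesssim c\,\CP .
\end{equation}
By~\eqref{const}, both $b_0/c$ and $b_1/c$ lie in $[\kappa-C\eps,C]$. Radial stability follows for small $\eps$. Also $|\beta_\pm|\simeq1$, so \eqref{crad} gives $c_{\rm rad}\lesssim c^{-2}$.

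\step{2. Gradient estimate.}
We claim that $\|\nabla\nu\|\lesssim c\,\CP$. Let $q=\la\nabla\nu\ra\in\RR^n$. The Poincar\'e inequality for the Cartesian components of $\nabla\nu$, together with~\eqref{sil1}, gives $\|\nabla\nu\|^2\le|q|^2+Cc^2\CP^2$. As in~\cite[Proposition~6.7]{LL2}, we test~\eqref{sil} with a linear function, here $\mu=q\cdot\xh$. Since $\nabla^2\mu=-\mu\mathring g$,
\[
2(1+a)|q|^2=m\la\mu\,(K\Delta\nu-c\nu)\ra\lesssim c\|\mu\| .
\]
As $\xh\cdot\nabla\nu=0$, we have $|\la\mu\ra|=|\la\nabla\nu\cdot(\la\xh\ra-\xh)\ra|\le\sqrt m\,\CP\|\nabla\nu\|$. Also $\|\widetilde\mu\|\le\CP|q|\le\CP\|\nabla\nu\|$. Hence $\|\nabla\nu\|^2\lesssim c\,\CP\|\nabla\nu\|+c^2\CP^2$, which proves the claim.

\step{3. Conclusion.}
By~\eqref{fluc},
\[
|\mathcal K|\lesssim(\|\widetilde\nu\|+\|\nabla\nu\|)\,\N+\|\Delta\nu\|\,(\|\widetilde z\|+\|\widetilde u\|)\lesssim c\,\CP\,\N .\qedhere
\]
\end{proof}

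\subsection{Proof of Theorem~\ref{T1}}

\step{1. Stability.}
Since $c\lesssim a$, Proposition~\ref{silh} applies when $\delta_n$ is small. Take $\gamma=2C_1a^2$. Using Proposition~\ref{diss} and $\|u\|^2\le\la u\ra^2+\CP^2\N^2$, we find
\[
\Psi_\beta+\gamma\big(\la u\ra^2-c_{\rm rad}\mathcal K^2\big)\ge(c_1-Ca^2\CP^2)\N^2+C_1a^2\la u\ra^2 .
\]
For small $\delta_n$ this gives~\eqref{coer}, with a constant depending on $\lambda$ and $p$.

\step{2. Optimality.}
Fix a smooth even function $\psi\ge0$ on $\Sph^m$, not identically zero and supported in two small antipodal caps. Fix smooth odd functions $\nu_0,\nu_1$ with $\nu_0=1$ and $\Delta\nu_1=1$ on one of the caps. For $t,\eps\in(0,1]$, let $\lambda^{2P}=\psi+\eps$ and $\nu=\nu_0+t\nu_1$. Then $\la\nu\ra=0$, and a positive multiple of $E(\nu,\nu)-c\la\nu\Delta\nu\ra$ is at most $Ct^2-ct+C\eps$. This is negative if $t$ is a small multiple of $c$ and $\eps$ is a much smaller multiple of $c^2$. Comparison with the constant weight gives $\CP\lesssim\eps^{-1/2}\simeq1/c$. Finally, $c\ge a$ for $p\ge(n-2)/2$.\qed

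\section{Spectral stability under Poincar\'e and Korn--Poincar\'e inequalities}\label{s4}

\subsection{Fredholm properties}

Write $\tau=\Im\beta$ and $\|\xi\|_{k,\tau}^2=\sum_{j\le k}(1+|\tau|)^{2(k-j)}\|\nabla^j\xi\|^2$. For $\Re\beta$ in a bounded interval, we have
\begin{equation}\label{ell}
\|\xi\|_{k,\tau}\lesssim\|D_\beta\xi\|+\|\xi\|_{k-1,\tau}.
\end{equation}
For $k=2$ this follows from~\eqref{hess}. For $k=1$ we use the weighted Korn inequality~\cite[Theorem~1.1]{LG}. It states that, on a bounded Lipschitz domain with boundary distance $\rho$, the matrix $\partial Z$ differs from a constant skew matrix by at most $C\|\rho^P\Sym\partial Z\|_{L^2}$ in $L^2(\rho^{2P}dx)$. Testing against a bump function bounds that constant matrix, and so
\[
\|\rho^P\partial Z\|_{L^2}\lesssim\|\rho^P\Sym\partial Z\|_{L^2}+\|\rho^PZ\|_{L^2}.
\]
We apply this to $Z=r^{-\beta}\xi$ on $\{1/2<r<4,\ \xh\in\Lambda\}$. There $\rho\lesssim\lambda$, and $\rho\simeq\lambda$ for $1<r<2$. This proves~\eqref{ell}.

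The difference $D_{\beta'}\bar\xi-\overline{D_\beta\xi}$ is bounded by $C\|\xi\|_{k-1,\tau}$. We thus obtain the G\aa rding inequality
\begin{equation}\label{gard}
\Re\A_\beta(\xi,\bar\xi)\ge C^{-1}\|\xi\|_{k,\tau}^2-C\|\xi\|_{k-1,\tau}^2 .
\end{equation}
Hence $\A_\beta$ is a holomorphic family of Fredholm operators of index zero. For large $|\tau|$ it is invertible, uniformly in the norms $\|\cdot\|_{k,\tau}$. Its roots are therefore isolated and its inverse is meromorphic.

The kernel of $D_0$ on vector fields consists of the constant fields. By~\eqref{ell} and compactness, $\CK$ is finite.

\subsection{Elimination of the distinguished modes}

Both pencils can be put in the form
\begin{equation}\label{Bform}
\B_\beta(\xi,\eta)=\big\la N\xi\cdot N\eta+Q\,Y\xi\cdot Y\eta+K(T\xi-Vf_\xi)(T\eta-V'f_\eta)+\kappa sQ\,f_\xi f_\eta\big\ra .
\end{equation}
For the Hamiltonian operator this is~\eqref{Asq}, with $f_\nu=\nu$, $N\nu=(\nabla^2\nu)^\circ$, $Y\nu=\sqrt2\nabla\nu$, and $T\nu=\Delta\nu$.

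For the momentum operator, let $X$ be tangent to the sphere. The radial, mixed, and tangential components of $D_\beta(f\xh+X)$ are $-\beta f$, $\frac12(\nabla f-(1+\beta)X)$, and $\Sym\nabla X+f\mathring g$. We divide the tangential part of the first argument by $1+\beta$, divide that of the second by $1+\beta'$, and multiply the form by $Q$. None of these factors vanishes in the strip. The result is~\eqref{Bform} with $(K,\kappa,V,V')$ replaced by $(m,1,-\beta,-\beta')$ and, for $\xi=(f,X)$,
\[
f_\xi=f,\qquad N\xi=(\Sym\nabla X)^\circ,\qquad Y\xi=\frac{\nabla f-X}{\sqrt2},\qquad T\xi=f+\frac{\nabla\cdot X}m .
\]
In this notation $\|D_0\xi\|^2=\|N\xi\|^2+\|Y\xi\|^2+m\|T\xi\|^2$.

Let $\mathcal F$ be the common kernel of $N,Y,T$. It consists of the constants in the first case, and of the pairs $(f,\nabla f)$ with $f$ linear in the second. Let $\Pi$ be the orthogonal projection of $L^2$ onto $\{f_\xi:\xi\in\mathcal F\}$, and let $\Pi^\perp=1-\Pi$. We split $H^k=\mathcal F\oplus H'$, where $H'=\{\Pi f_\xi=0\}$.

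On $\mathcal F\times\mathcal F$, the form~\eqref{Bform} is $s\pi\la f_\xi f_\eta\ra$, with $\pi=m(s+b)$ or $\pi=m+Q$, respectively. The two off-diagonal blocks are $-KV\la f_\xi T\eta\ra$ and $-KV'\la f_\eta T\xi\ra$. The Schur complement on $H'$ is therefore
\begin{equation}\label{schur}
\begin{aligned}
\Sigma_\beta(\xi,\eta)=\big\la&N\xi\cdot N\eta+Q\,Y\xi\cdot Y\eta+\Theta\,\Pi T\xi\,\Pi T\eta\\
&+K(\Pi^\perp T\xi-Vf_\xi)(\Pi^\perp T\eta-V'f_\eta)+\kappa sQ\,f_\xi f_\eta\big\ra,
\end{aligned}
\end{equation}
where $\Theta=Q/(s+b)$ or $\Theta=mQ/(m+Q)$, respectively. In the strip, setting $d=a-2\Re\beta\in[-a,a]$, we have
\begin{equation}\label{strip}
\Re s\ge\tau^2,\qquad\Im s=\tau d,\qquad\Re(sQ)\ge\tau^2(1+a-a^2)+\tau^4 .
\end{equation}
So $\pi$ does not vanish there, provided $b>0$ in the Hamiltonian case.

\begin{lemma}[Reduction to the Schur complement]\label{red}
If $\Re\Sigma_\beta(\xi,\bar\xi)>0$ for all $\xi\in H'\setminus\{0\}$ and all $\beta$ in the closed strip, then the operator is spectrally stable.
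\end{lemma}

\begin{proof}
The operator $\Sigma_\beta$ has index zero, so it is invertible in the closed strip. Hence $\B_\beta$ is invertible there when $s\ne0$. For data $(G_0,G')$, with $G_0$ identified with an element of the range of $\Pi$, the solution $\xi_0+\xi'$ is given by
\[
\xi'=\Sigma_\beta^{-1}\Big(G'+\frac{KV}{s\pi}\la G_0\,T\,\cdot\,\ra\Big),\qquad f_{\xi_0}=\frac{G_0+KV'\,\Pi T\xi'}{s\pi}.
\]
As $V/s$ is regular at $\beta=0$, this point is a simple pole whose residue has range in $\mathcal F$. It follows that $\ker\B_0=\mathcal F$. The assertions at $\beta=a$ follow by transposition.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}

\step{1. Hamiltonian operator.}
The arguments of $Q$ and $s+b$ lie in $(-\frac\pi2,\frac\pi2)$ and have the same sign, so $\Re\Theta>0$. Next, $K(V'-\bar V)=d\,(e+2i(m-1)\tau)$. Completing the square, the fourth term of $\Sigma_\beta(\nu,\bar\nu)$ has real part at least
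\[
-\frac K4|V'-\bar V|^2\|\nu\|^2\ge-\Big(\frac{c^2}{4K}+(m-\kappa)a^2\tau^2\Big)\|\nu\|^2 .
\]
With~\eqref{strip} and the Poincar\'e inequality, we obtain
\[
\frac{\Re\Sigma_\beta(\nu,\bar\nu)}{\|\nu\|^2}\ge\Big(\frac{2(1+a)}{\CP^2}-\frac{c^2}{4K}\Big)+\Big(\frac2{\CP^2}+\kappa(1+a)-ma^2\Big)\tau^2+\kappa\tau^4>0 .
\]
Lemma~\ref{red} gives item~1.

\step{2. Momentum operator.}
Since $\Re Q\ge1$, we have $\Re\Theta=m-m^2\Re\frac1{m+Q}\ge\frac m{m+1}\ge\frac12$. Let $\xi=(f,X)\in H'$ and $W=\Pi^\perp T\xi+\beta f$. The fourth term of $\Sigma_\beta(\xi,\bar\xi)$ is $m\la W(\bar W+d\bar f)\ra$. Its real part is at least
\[
\frac m2\|W\|^2-\frac m2a^2\|f\|^2\ge\frac12\|\Pi^\perp T\xi\|^2-\Big(a^2+\tau^2+\frac m2a^2\Big)\|f\|^2 .
\]
By~\eqref{strip},
\[
\Re\Sigma_\beta(\xi,\bar\xi)\ge\frac1{2m}\|D_0\xi\|^2+\Big(\tau^4-a(a-1)\tau^2-\big(1+\tfrac m2\big)a^2\Big)\|f\|^2 .
\]
As $a<2m-2$, the last coefficient is at least $-a^2\big(1+\frac m2+(m-\frac32)^2\big)>-m^2a^2$. On $H'$ we have $\|f\|\le\CK\|D_0\xi\|$, and $D_0$ is injective. Lemma~\ref{red} gives item~2.

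\step{3. The small-aperture limit.}
The bound $\CP\lesssim\alpha$ follows by scaling; see~\cite[Proposition~5.2]{LL2}. To bound $\CK$, use the central projection $y=(x_1,\dots,x_m)/x_n$. Write the $0$-homogeneous extension of $\xi$ as $Z=(W(y),\,G(y)-y\cdot W(y))$, with $W$ valued in $\RR^m$. For $i,j\le m$,
\[
x\cdot Z=x_nG,\qquad x_n(DZ)_{ij}=(\Sym\partial_yW)_{ij},\qquad2\sum_{l=1}^nx_l(DZ)_{lj}=\partial_{y_j}G-W_j .
\]
Constant fields correspond to the pairs $(G,\partial G)$ with $G$ affine.

Consider the fixed weighted domain $(\breve\Lambda,\breve\lambda^{2P}dy)$. By the weighted Korn inequality and compactness,
\[
\|(G,W)\|_{H^1}\lesssim\|\partial G-W\|+\|\Sym\partial W\|
\]
on a closed complement of this $n$-dimensional kernel. The inequality, and the transversality of the kernel to the complement, persist when the domain and weight are transported by a diffeomorphism $C^1$-close to the identity. In the variable $y/\alpha$, the pair $(\Lambda_\alpha,\lambda_\alpha)$ is such a deformation of $(\breve\Lambda,\breve\lambda)$. Scaling back, we get
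\[
\min_{\ell\text{ affine}}\|G-\ell\|\lesssim\alpha\|\partial_yG-W\|+\alpha^2\|\Sym\partial_yW\|\lesssim\alpha\|D_0\xi\| .
\]
Since $\xh\cdot\xi=\xh_nG$, this is $\CK\lesssim\alpha$. Item~3 now follows from items~1 and~2.

\step{4. The whole sphere.}
Both pencils split along spherical harmonics $\phi$, with $-\Delta\phi=\mu\phi$ and $\mu=0$ or $\mu\ge m$. Recall that $\Re s\ge0$ in the strip, and that a quadratic polynomial with positive coefficients has no zero with $\Re s\ge0$.

By Bochner's formula and~\eqref{Aexp}, the Hamiltonian pencil acts on $\phi$ as multiplication by
\[
ms^2+m(b+2\mu)s+\mu\big[m(\mu-m)+(1+a)(m^2-m+3-(m-1)a)\big].
\]
For $\mu=0$ this is $ms(s+b)$. If $b\le0$, the solutions of $s=-b$ lie in the strip and give either additional roots or a double pole. Suppose $b>0$. Then $a<m-1+\frac2{m-2}\le m+\frac3{m-1}$ if $m\ge3$, while $a<2$ if $m=2$. So all coefficients are positive for $\mu\ge m$, and the operator is spectrally stable.

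For the momentum pencil, fields with $f=0$ and $\nabla\cdot X=0$ decouple, and on them $\Re\B_\beta(\xi,\bar\xi)>0$. On $(1,0)$ the pencil equals $Q(s+m)\ne0$. On the span of $(\phi,0)$ and $(0,\nabla\phi)$, with $\mu\ge m$ and $\|\phi\|=1$, its matrix is
\[
\begin{pmatrix}Q(s+m+\frac\mu2)&-\mu(\frac Q2+1+\beta)\\[2pt]-\mu(\frac Q2+1+\beta')&\mu(\frac Q2+\mu-m+1)\end{pmatrix}.
\]
The determinant is
\[
\tfrac12\mu Q\big[s^2+(2\mu-m+3+a)s+(\mu-m)(\mu+2m-3-a)\big].
\]
Since $a<2m-2$, it vanishes in the strip only for $\mu=m$ and $s=0$, and this zero is simple. There are $n$ independent harmonics with $\mu=m$. This proves item~4.\qed

\section{Application to the Einstein constraint equations}\label{s5}

\subsection{Harmonic asymptotics for the model operators}

Let $W_\sigma(\Omega_R)$ be the space with squared norm $\sum_{j\le k}\int_R^\infty r^{2\sigma+2j}\|\partial^ju\|^2\,dr/r$. The variational method produces solutions in the energy space $W_{a/2}$.

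\begin{proposition}[Characterization of harmonic asymptotics]\label{decay}
If the operator is spectrally stable, there is $\eps_0>0$ with the following property. Let $u\in W_{a/2}(\Omega_R)$ satisfy $|\mathfrak a(u,v)|\lesssim\|v\|_{W_{a-\sigma}}$ for all $v\in C_c^\infty(\Omega_R)$. Then
\begin{enumerate}
\item $u\in W_\sigma(\Omega_{2R})$, if $a/2\le\sigma<a$;
\item $u-r^{-a}\xi\in W_\sigma(\Omega_{2R})$ for some $\xi\in\ker\A_a$, if $a<\sigma<a+\eps_0$.
\end{enumerate}
Conversely, if item~2 holds for some $\eps_0>0$ and $\ker\A_a$ has dimension $1$, respectively $n$, then the operator is spectrally stable.
\end{proposition}

\begin{proof}
We follow Kondrat'ev's method. By~\eqref{gard}, we can choose $\eps_0$ so that there is no root with $a<\Re\beta<a+\eps_0$. Multiply $u$ by a radial cutoff that vanishes near $r=R$ and equals $1$ for $r\ge2R$. The commutator terms are supported in $R\le r\le2R$. Hence $G=\mathfrak a(u,\cdot)$ is now a bounded functional on $W_{a-\sigma'}(\Omega_0)$ for every $\sigma'\in[a/2,\sigma]$.

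The Mellin transform $\widehat u(\beta)=\int_0^\infty r^\beta u\,dr/r$ identifies $W_{\sigma'}(\Omega_0)$ with $L^2$ on the line $\Re\beta=\sigma'$, for the norms $\|\cdot\|_{k,\tau}$. It turns the equation into $\A_\beta\widehat u=\widehat G$ on $\Re\beta=a/2$. The function $\widehat G$ is holomorphic for $a/2<\Re\beta<\sigma$ and uniformly square integrable on vertical lines, in the dual norms. By~\eqref{gard}, we may move the contour in $u=\frac1{2\pi i}\int r^{-\beta}\A_\beta^{-1}\widehat G\,d\beta$ to $\Re\beta=\sigma$. The new integral lies in $W_\sigma$. The only possible residue is at the simple pole $a$, and it has the form $r^{-a}\xi$ with $\A_a\xi=0$.

For the converse, note that there is no root on $\Re\beta=a/2$. Indeed $\A_\beta(\xi,\bar\xi)=\|D_\beta\xi\|^2$ there, and the kernel of $D$ consists of affine fields. A root $\beta\ne a$ with $a/2<\Re\beta\le a$ gives a solution $r^{-\beta}\xi$. A multiple pole at $a$ gives a solution $r^{-a}(\xi_0\log r+\xi_1)$ with $\xi_0\ne0$. Both lie in $W_{a/2}(\Omega_R)$ and violate item~2. The other half of the strip follows by transposition.
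\end{proof}

\subsection{The nonlinear constraints}

Let $\mathcal G(g,h)=\big(R_g+\frac1{n-1}(\tr_gh)^2-|h|_g^2,\ \operatorname{div}_gh\big)$ be the constraint map. The constructions of~\cite{CS,LL1} start from reference data $(g_0,h_0)$ and seed data $(g_s,h_s)$. They produce solutions of $\mathcal G(g,h)=0$ of the form
\begin{equation}\label{ansatz}
(g-g_s,\,h-h_s)=\operatorname{diag}(\omega_p^2,\omega_{p+1}^2)\,d\mathcal G^*_{(g_0,h_0)}[u,Z],\qquad u,Z\in W_{a/2}(\Omega_R).
\end{equation}
We do not repeat the existence proof. The next result describes any such solution, with a remainder measured in weighted $L^2$.

\begin{corollary}[Harmonic decay of variational solutions]
Assume that both operators are spectrally stable, and let $\mathcal G(g,h)=0$ and~\eqref{ansatz} hold. Assume that, for some $q>0$, each of the pairs $(g_0,h_0)$, $(g_s,h_s)$, $(g,h)$ is of class $C^2\times C^1$ and satisfies
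\[
|\partial^j(g-\delta)|\lesssim r^{-q-j}\quad(j\le2),\qquad|\partial^jh|\lesssim r^{-q-1-j}\quad(j\le1).
\]
Assume also that $|\mathcal G(g_s,h_s)|\lesssim\lambda^Pr^{-n-q}$. Then there are $\nu$ and $\xi$ in the kernels of the two pencils at $\beta=a$ such that
\[
g=g_s+\lambda^{2P}r^{2-n}D_a\nu+g',\qquad h=h_s-\lambda^{2P}r^{1-n}D_a\xi+h',
\]
where, for some $\eps>0$ and some $R'\ge R$,
\[
\int_{\Omega_{R'}}\lambda^{-2P}r^{2(n-2+\eps)}\big(|g'|^2+r^2|h'|^2\big)\frac{dx}{r^n}<\infty .
\]
\end{corollary}

By Theorem~\ref{T2}, this applies to every cone when $p$ is close to $n-2$, and to small cones for every $p\in(p_n^\flat,n-2)$.

\begin{proof}
Let $(g_t,h_t)$ be the segment from $(g_s,h_s)$ to $(g,h)$. For large $r$,
\[
\int_0^1d\mathcal G_{(g_t,h_t)}[g-g_s,h-h_s]\,dt=-\mathcal G(g_s,h_s).
\]
Pair this with a test field $(v,W)$ of compact support in the open cone, and move all derivatives onto the test field. The adjoints at $(g_t,h_t)$ and at $(g_0,h_0)$ differ from $(Dv,-DW)$ by at most $Cr^{-q}(J,\,rJ)$, where
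\[
J=\sum_{j\le2}r^{j-2}|\partial^jv|+\sum_{j\le1}r^{j-2}|\partial^jW| .
\]
So $(u,Z)$ solves the two model equations, up to the source and a bilinear error that is bounded on $W_\sigma\times W_{a-\sigma-q}$ for every $\sigma$. The source is bounded on $W_{a-\sigma}$ for $\sigma<a+q$.

Starting from $\sigma=a/2$, finitely many applications of item~1 of Proposition~\ref{decay} give $u,Z\in W_\sigma$ for some $\sigma\in(a-q/2,a)$. Item~2 then applies with the exponent $a+\eps$, where $\eps<\min(\eps_0,q/2)$. Substituting the expansion in~\eqref{ansatz} completes the proof.
\end{proof}

\section{A localization function without harmonic decay}\label{s6}

We now prove Theorem~\ref{T3}. The assumption $p\ne p_n^\flat$ means that $c\ne0$. The weight will consist of two boxes joined by two small levers. Each lever acts symmetrically, but the two silhouettes take different ratios at the two junctions. This makes the resulting coupling matrix non-symmetric, with a negative determinant.

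A \emph{weight} on a Lipschitz domain $U\Subset\Lambda$ is a measurable function bounded above and below by positive constants. On $\Lambda$ itself, it is such a function times $\lambda_0^{2P}$. We define $\A_\beta$ by~\eqref{Asq}, replacing the mean by the integral against the weight. For the Hamiltonian pencil, \eqref{gard} comes from a pointwise inequality. So the pencil has index zero and isolated roots on every closed subspace of $H^2(U)$.

\subsection{Two auxiliary results}

The first lemma is a form of the operator Rouch\'e theorem~\cite{GS}.

\begin{lemma}[Persistence of roots]\label{pers}
Let $w$ be a weight on $U$.
\begin{enumerate}
\item Let $U'\Subset U$ be a finite union of Lipschitz domains with disjoint closures. Let $w_\eps$ equal $w$ on $U'$ and $\eps w$ elsewhere. Every root of $w$ on $H^2(U')$, or on $\{\nu\in H^2(U):\nu|_{U'}=0\}$, is a limit of roots of $w_\eps$ as $\eps\to0$.
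\item If $w_j\to w$ almost everywhere and $\log(w_j/w)$ is uniformly bounded, then every root of $w$ is a limit of roots of $w_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that holomorphic families $G_j$ converge strongly to $G$, that $G(\beta_0)$ has a kernel, and that $G_j^{-1}$ is uniformly bounded on a small circle around $\beta_0$. Then $G_j$ has a root inside the circle for large $j$. Otherwise the maximum principle would bound $G_j(\beta_0)^{-1}$ along a subsequence, and $G(\beta_0)$ would be injective.

For item~1, an extension operator splits $H^2(U)$ into the two indicated spaces. Multiply the test functions in the second space by $\eps^{-1}$. The pencil then converges in norm to a block triangular pencil whose diagonal blocks are the two indicated ones. The preceding remark applies.

For item~2, strong convergence follows from dominated convergence. Take a circle free of roots of $w$. If the inverses were not uniformly bounded on it, there would be $\beta_j\to\beta$ on the circle and unit vectors $\nu_j\rightharpoonup\nu$ with $\A^{w_j}_{\beta_j}\nu_j\to0$. Then $\A_\beta^w\nu=0$, so $\nu=0$. This contradicts~\eqref{gard} and the compactness of $H^2\subset H^1$.
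\end{proof}

Next, we write $y=(y_1,y')\in\RR\times\RR^{m-1}$ and consider the cylinder $\mathcal Z=\{0<y_1<1,\ |y'|<1\}$. Fix a positive definite quadratic form $\mathcal C$ on symmetric matrices. Let $O\subset\mathcal Z$ be a closed ball, called the \emph{pivot}, and let $\omega$ be a weight on $\mathcal Z\setminus O$. For $(c_1,c_2)\in\RR^2$, let $\mathcal E(c_1,c_2)$ be the minimum of $\int\omega\,\mathcal C(\partial^2\phi)\,dy$ over all $\phi\in H^2(\mathcal Z)$ such that
\[
\phi=0\text{ on }O,\qquad(\phi,\partial_1\phi)=(c_1,0)\text{ at }y_1=0,\qquad(\phi,\partial_1\phi)=(c_2,0)\text{ at }y_1=1 .
\]
This is a non-negative quadratic form, which we identify with its $2\times2$ matrix.

\begin{lemma}[A lever]\label{lever}
For any $k\in(0,\infty)^2$, one can choose $O$ and $\omega$ so that $\mathcal E$ is arbitrarily close to $k\otimes k$.
\end{lemma}

\begin{proof}
Since $\omega$ can be rescaled, we may assume that $k=(1-t,t)$ with $0<t<1$. For small $\delta>0$, let $O$ be the ball of radius $\delta$ centered at $(t,0)$. We set
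\begin{itemize}
\item $\omega=\delta^3$ on the two end layers $y_1<\delta$ and $y_1>1-\delta$;
\item $\omega=\delta^{4-m}$ on the annulus $\delta<|y-(t,0)|<2\delta$;
\item $\omega=M$ on the remaining set, which is connected.
\end{itemize}
Take the function $y_1-t$ and modify it by cutoffs in the layers and in the annulus to meet the boundary conditions. Its Hessian is $O(\delta^{-1})$ there and zero elsewhere. Hence $\mathcal E(-t,1-t)\le C\delta^2$ for all $M$.

As $M\to\infty$, the value $\mathcal E(1,1)$ increases to the minimum over functions that agree with an affine function $\ell$ on the third set. For such a function, the Poincar\'e and trace inequalities in the layers and in the annulus give, by scaling,
\[
|1-\ell(\delta,0)|^2+|1-\ell(1-\delta,0)|^2+|\ell(t,0)|^2\le C\int\omega\,\mathcal C(\partial^2\phi)\,dy,
\]
with $C$ independent of $\delta$. But $\ell(t,0)$ is a convex combination of the other two values of $\ell$. So $\mathcal E(1,1)\ge1/C'$ for $M\ge M(\delta)$, with $C'$ independent of $\delta$. As $\delta\to0$, every limit of $\mathcal E/\tr\mathcal E$ is therefore non-negative, has trace one, and annihilates $(-t,1-t)$. It equals $k\otimes k/|k|^2$.
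\end{proof}

\subsection{Proof of Theorem~\ref{T3}}

\step{1. Two boxes and their silhouettes.}
Use normal coordinates $y$ at the center of $B$. Let $I=(-1,1)^{m-1}$ and $I'=I+(1,0,\dots,0)$. For small $L$, consider the boxes
\[
U_1=L\big((-1,0)\times I\big),\qquad U_2=L\big((0,1)\times I'\big),
\]
each with weight $1$. In this step, means and norms are normalized on $U_i$. Put $v=c/(mK)\ne0$. By~\eqref{Asq},
\[
\frac{\A_a(\nu,\phi)}{|U_i|}=\big\la(\nabla^2\nu)^\circ\cdot(\nabla^2\phi)^\circ+K(\Delta\nu-mv\nu)\Delta\phi+2(1+a)\nabla\nu\cdot\nabla\phi\big\ra .
\]
The Poincar\'e constant of $U_i$ is $O(L)$, so this form controls $\|\nabla^2\phi\|^2+\|\nabla\phi\|^2$ on functions of mean zero, uniformly in $L$. Hence $\ker\A_a$ is spanned by a function $\nu_i$ of mean $1$, and $\ker\A_0$ consists of the constants.

Let $\bar y_i$ be the Euclidean center of $U_i$, and let $q_i=\frac v2|y-\bar y_i|^2+\text{const}$ have mean $1$. Then $\nabla^2q_i-vq_i\mathring g=O(L^2)$. The vector $y-\bar y_i$ has zero Euclidean mean, so the Euclidean Poincar\'e inequality for $\partial\phi$ gives $|\la\nabla q_i\cdot\nabla\phi\ra|\lesssim L^2(\|\nabla^2\phi\|+\|\nabla\phi\|)$. Testing with $\phi=\nu_i-q_i$, we obtain
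\begin{equation}\label{approx}
\|\nabla^2(\nu_i-q_i)\|+\|\nabla(\nu_i-q_i)\|\lesssim L^2,\qquad\|\nu_i-q_i\|\lesssim L^3 .
\end{equation}
This has two consequences when $L$ is small. First,
\begin{equation}\label{Bi}
B_i:=\partial_\beta\A_\beta(1,\nu_i)\big|_{\beta=0}=|U_i|\Big(\kappa a(1+a)-((m-1)^2+1)\la\Delta\nu_i-mv\nu_i\ra\Big)>0 .
\end{equation}
Second, by the trace inequality, $\nu_i-q_i=O(L^3)$ in the normalized $L^2$ norm of the common face $\{0\}\times L(I\cap I')$. On this face, $q_1-q_2=vLy_2+\text{const}$ varies by an amount of order $L^2$. The $\nu_i$ are smooth up to the open face, by the regularity theory for coercive forms~\cite{Ag}. We can therefore choose two points $y_*,y_{**}$ of the open face at which $\nu_1,\nu_2$ are positive and
\[
x_0:=\frac{\nu_2(y_*)\,\nu_1(y_{**})}{\nu_1(y_*)\,\nu_2(y_{**})}\ne1 .
\]
From now on $L$ is fixed.

\step{2. Choice of the levers.}
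Choose $k,l\in(0,\infty)^2$ such that $x=k_1l_2/(k_2l_1)$ lies strictly between $1$ and $x_0$. The matrix with entries $\nu_i(y_*)k_ik_j+\nu_i(y_{**})l_il_j$ has determinant
\[
(k_2l_1)^2\,\nu_1(y_*)\,\nu_2(y_{**})\,(x-1)(x-x_0)<0 .
\]
We apply Lemma~\ref{lever} twice, with $\mathcal C$ the principal part of~\eqref{Asq} frozen at $y_*$ and at $y_{**}$, respectively. This gives two levers whose matrices satisfy
\begin{equation}\label{det}
\det\big(\nu_i(y_*)\mathcal E^*_{ij}+\nu_i(y_{**})\mathcal E^{**}_{ij}\big)_{i,j}<0 .
\end{equation}

\step{3. Assembly.}
Translate $U_2$ by a small distance $\rho$ in the $y_1$ direction. Its silhouette depends continuously on $\rho$ in $H^2$, and, by the regularity estimates, in $C^2$ near the two junctions. So~\eqref{Bi} persists. Join the boxes by the cylinders $y_*+\rho\mathcal Z$ and $y_{**}+\rho\mathcal Z$. Give each cylinder the rescaled pivot and the rescaled weight of its lever, multiplied by $\rho^{4-m}$. The union is a Lipschitz domain $U\Subset B$.

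After rescaling to $\mathcal Z$, the form $\A_\beta$ on each cylinder converges in norm, as $\rho\to0$, to the flat form of Lemma~\ref{lever}. For small $\rho$ and $|\beta|$, it is thus coercive on functions that vanish on the pivot and have zero Cauchy data on the two ends. Given $\phi,\psi\in H^2(U_1)\oplus H^2(U_2)$, extend $\phi$ into the cylinders as the weak solution that vanishes on the pivots. Extend $\psi$ by any $H^2$ function that vanishes on the pivots. Let $\mathcal D_\beta(\phi,\psi)$ be the value of the cylinder forms on these extensions. It is holomorphic near $\beta=0$ and does not depend on the extension of $\psi$.

The rescaled Cauchy data of $\nu_i$ converge to those of the constants $\nu_i(y_*)$ and $\nu_i(y_{**})$. Hence the matrix $\mathsf D_{ij}=\mathcal D_0(\mathbf 1_{U_j},\nu_i\mathbf 1_{U_i})$ converges to the matrix in~\eqref{det}. We fix $\rho$ so that $\det\mathsf D<0$.

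\step{4. A root in the strip.}
Multiply the weight on the cylinders by $\eps>0$, and consider the pencil on the functions in $H^2(U)$ that vanish on the pivots. Eliminating the cylinders reduces it to $(\A_\beta^{U_1}\oplus\A_\beta^{U_2})+\eps\mathcal D_\beta$. At $\beta=\eps=0$, its kernel is spanned by the $\mathbf 1_{U_j}$ and its cokernel by the $\nu_i\mathbf 1_{U_i}$. By Lyapunov--Schmidt reduction, the roots near $0$ are the zeros of
\[
\det\big(\beta\operatorname{diag}(B_1,B_2)+\eps\mathsf D+O(|\beta|^2+\eps^2)\big),
\]
which is real for real $\beta$. For small $\eps$, this function is negative at $\beta=0$. It is positive at $\beta=M\eps$ for a large fixed $M$, by~\eqref{Bi}. So there is a root in $(0,a/2)$ when $\eps$ is small.

\step{5. Passage to a localization function.}
We apply Lemma~\ref{pers} three times, each time keeping a root in the open set $0<\Re\beta<a/2$. Item~1, with $U'$ the union of the pivots, replaces the vanishing condition by a large weight on the pivots. Item~1, with $U\Subset\Lambda$ in place of $U'\Subset U$, extends the weight to $\Lambda$ by a small multiple of $\lambda_0^{2P}$. After multiplication by a constant, the weight is $\lambda_0^{2P}\exp(2P\varphi_0)$, with $\varphi_0$ bounded and supported in $\overline U\subset B$. Item~2 then allows us to replace $\varphi_0$ by a mollification $\varphi\in C_c^\infty(B)$. Finally, if $\beta$ is a root, so is $a-\beta$. This completes the proof.\qed

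\end{document}
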